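\documentclass[reqno]{amsart}
\usepackage{amssymb,esint,hyperref}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cV}{\mathcal{V}}
\numberwithin{equation}{section}

\begin{document}
\title[Gradient potential estimates for $1<p<2$]{Sharp gradient potential estimates for parabolic $p$-Laplace type equations in the whole singular range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasilinear parabolic equations with measure data modeled on $u_t-\Delta_pu=\mu$, $1<p<2$. The pointwise gradient estimate by the intrinsic Riesz potential was known for $p>\max\{\frac{2n}{n+1},\frac54\}$. We prove an estimate for every $p\in(1,2)$. It contains an additional Morrey type maximal function of $\mu$ of dimension $\theta\ge0$, and it holds if and only if $\theta>n-\frac{p}{2-p}$. In particular, the estimate by the Riesz potential alone holds if and only if $p>\frac{2n}{n+1}$. We also show that the Riesz potential criterion for gradient continuity holds if and only if $p\ge\frac{2n}{n+1}$, while the Lorentz and density criteria hold for bounded solutions for every $p\in(1,2)$.
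\end{abstract}
\maketitle

\section{Introduction}
We study the spatial gradient of solutions to
\begin{equation}\label{eq:u}
u_t-\Div a(x,t,Du)=\mu\quad\text{in }\Omega_T=\Omega\times(-T,0),
\end{equation}
where $\Omega\subset\R^n$, $n\ge1$, is a bounded domain and $\mu$ is a finite signed Radon measure, extended by zero outside $\Omega_T$. Throughout, $1<p<2$, $s\ge0$, and $0<\nu\le L$. The Carath\'eodory vector field $a$ is $C^1$ in $\xi$ (for $\xi\ne0$ if $s=0$) and satisfies
\begin{gather}
|a(x,t,\xi)|+(s^2+|\xi|^2)^{1/2}|D_\xi a(x,t,\xi)|\le L(s^2+|\xi|^2)^{(p-1)/2},\label{growth}\\
\langle D_\xi a(x,t,\xi)\eta,\eta\rangle\ge\nu(s^2+|\xi|^2)^{(p-2)/2}|\eta|^2,\label{elliptic}\\
|a(x,t,\xi)-a(y,t,\xi)|\le L\,\omega(|x-y|)(s^2+|\xi|^2)^{(p-1)/2}.\label{dini}
\end{gather}
Here $\omega:[0,\infty)\to[0,1]$ is nondecreasing and $\int_0^1\omega(\rho)\,d\rho/\rho<\infty$. These assumptions are in force in all statements. A solution is a function $u\in C^0(-T,0;L^2(\Omega))\cap L^p(-T,0;W^{1,p}(\Omega))$ satisfying \eqref{eq:u} in distributions. The model case is
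\begin{equation}\label{model}
u_t-\Delta_pu=\mu .
\end{equation}

\subsection{Pointwise gradient estimates}
For stationary equations, the gradient is controlled pointwise by the Riesz potential of $\mu$ for all $p\in(1,2)$. This was proved, in successively larger ranges, by Duzaar and Mingione \cite{DM}, Dong and Zhu \cite{DZe}, and Nguyen and Phuc \cite{NP}. In the parabolic case one uses, for $z_0=(x_0,t_0)$ and $\lambda>0$, the intrinsic cylinders and potentials
$$
Q^\lambda_\rho(z_0):=B_\rho(x_0)\times(t_0-\lambda^{2-p}\rho^2,t_0),\qquad
\bI_\lambda(z_0,r):=\int_0^r\frac{|\mu|(Q_\rho^\lambda(z_0))}{\rho^{n+1}}\,\frac{d\rho}{\rho}.
$$
We write $Q_\rho=Q^1_\rho$, so that $\bI_1$ is the usual parabolic Riesz potential. Kuusi and Mingione \cite{KM13} proved the implication
\begin{equation}\label{known}
c\Big(\fint_{Q_r^\lambda(z_0)}(|Du|+s)^q\,dxdt\Big)^{1/q}+c\,\bI_\lambda(z_0,2r)\le\lambda
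\quad\Longrightarrow\quad|Du(z_0)|\le\lambda
\end{equation}
for $2-\frac1{n+1}<p\le2$ and $q=1$; see \cite{KM14r} for $p\ge2$. Using a comparison estimate of Park and Shin \cite{PS}, Dong and Zhu \cite[Theorem 1.1]{DZ} obtained \eqref{known} for
$$
\max\Big\{\frac{2n}{n+1},\frac54\Big\}<p\le2-\frac1{n+1},\qquad q>\max\Big\{\frac{n+2}{2(n+1)},\frac{n(2-p)}2\Big\}.
$$
To our knowledge, no pointwise gradient estimate for measure data was available for smaller $p$.

We prove such an estimate for all $p\in(1,2)$. For $\theta\in[0,n)$ and an intrinsic cylinder $Q$ of radius $\rho$, set
\begin{gather*}
[\mu]_{\theta,Q}:=\sup_{y\in\R^n,\ 0<\sigma\le\rho}\Big(\frac\rho\sigma\Big)^\theta\,
\frac{|\mu|\big(Q\cap(B_\sigma(y)\times\R)\big)}{\rho^{n+1}},\\
\bM_{\theta,\lambda}(z_0,r):=\sup_{0<\rho\le r}[\mu]_{\theta,Q^\lambda_\rho(z_0)}.
\end{gather*}
These quantities are nondecreasing in $\theta$. For $\theta=0$ we get the fractional maximal function, and
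\begin{equation}\label{M0}
\bM_{0,\lambda}(z_0,r)\le c(n)\,\bI_\lambda(z_0,2r).
\end{equation}
The critical value of $\theta$ is
$$
\theta_*:=n-\frac p{2-p}.
$$
Note that $\theta_*<n-1$, and that $\theta_*<0$ exactly when $p>\frac{2n}{n+1}$.

\begin{theorem}[Intrinsic potential estimate]\label{thm:main}
Let $u$ be a solution to \eqref{eq:u} with $p\in(1,2)$. Let $q>\frac{n(2-p)}2$ and let $\theta\in[0,n)$ satisfy $\theta>\theta_*$. There are $c\ge1$ and $R_0>0$, depending only on $n,p,\nu,L,q,\theta,\omega$, with the following property for a.e. $z_0\in\Omega_T$. If $\lambda>0$, $0<r\le R_0$, $Q^\lambda_{2r}(z_0)\subset\Omega_T$, and
\begin{equation}\label{hyp}
c\Big(\fint_{Q_r^\lambda(z_0)}(|Du|+s)^q\,dxdt\Big)^{1/q}+c\,\bI_\lambda(z_0,2r)+c\,\bM_{\theta,\lambda}(z_0,r)\le\lambda,
\end{equation}
then $|Du(z_0)|\le\lambda$.
\end{theorem}

The new term is a supremum over scales. Only the linear potential involves a sum over scales. For a function $\mu$, H\"older's inequality gives
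$$
[\mu]_{n-n/m,\,B_\rho\times I}\le \frac c\rho\int_I\Big(\fint_{B_\rho}|\mu|^m\,dx\Big)^{1/m}dt,
$$
and any $m\ge1$ with $m>n(2-p)/p$ is admissible.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $n\ge2$. For the model equation \eqref{model}, the conclusion of Theorem \ref{thm:main} is false, whatever $c$ and $R_0$ are, in each of the following cases:
\begin{enumerate}
\item[(i)] $0\le\theta\le\theta_*$ and $q>0$, even for smooth $\mu\ge0$;
\item[(ii)] $0<q<\frac{n(2-p)}2$, even for $\mu=0$.
\end{enumerate}
\end{theorem}

Thus the range of $\theta$ in Theorem \ref{thm:main} is exact. We do not treat the endpoint $q=n(2-p)/2$, and we do not claim that the range of $q$ is optimal when $n=1$. Taking $\theta=0$ determines the range of $p$ for which \eqref{known} is valid.

\begin{corollary}[Riesz potential estimate]\label{cor:riesz}
Let $q>\frac{n(2-p)}2$. The implication \eqref{known} holds, in the sense of Theorem \ref{thm:main}, if and only if $p>\frac{2n}{n+1}$. In that case, for a.e. $z_0$ and every $Q_{2r}(z_0)\subset\Omega_T$ with $r\le R_0$,
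\begin{equation}\label{standard}
|Du(z_0)|\le c\,[\bI_1(z_0,2r)]^{\frac2{(n+1)p-2n}}+c\Big(\fint_{Q_r(z_0)}(|Du|+s+1)^q\,dxdt\Big)^{\frac2{2q-n(2-p)}}.
\end{equation}
\end{corollary}

This covers the case $n=1$, $1<p\le\frac54$ left out in \cite{DZ}, and removes the condition $q>\frac{n+2}{2(n+1)}$. (In \cite[Theorem 1.2]{DZ} the last exponent is printed with an extra factor $q$. The proof there gives the exponent in \eqref{standard}.) If the potential is controlled at all nearby points, no maximal function is needed for any $p$.

\begin{corollary}[Lipschitz estimate]\label{cor:lip}
Let $p\in(1,2)$ and $q>\frac{n(2-p)}2$. There are $c$ and $R_0$, depending only on $n,p,\nu,L,q,\omega$, such that if $r\le R_0$, $Q^\lambda_{2r}(z_0)\subset\Omega_T$, and
$$
c\Big(\fint_{Q_{2r}^\lambda(z_0)}(|Du|+s)^q\,dxdt\Big)^{1/q}+c\sup_{z\in Q^\lambda_{2r}(z_0)}\bI_\lambda(z,2r)\le\lambda,
$$
then $|Du|\le\lambda$ a.e. in $Q^\lambda_r(z_0)$.
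\end{corollary}

\subsection{Gradient continuity results}
In the ranges of \cite{KM13,DZ}, the gradient is continuous provided that
\begin{equation}\label{rieszto0}
\bI_1(\cdot,r)\to0\quad\text{locally uniformly in $\Omega_T$ as }r\to0.
\end{equation}
For $p>\frac{2n}{n+2}$ and data in the Lorentz space $L^{n+2,1}$, Kuusi and Mingione proved gradient boundedness \cite{KM12} and, for $p$-Laplace systems, gradient continuity \cite{KM14b}. For smaller $p$, solutions can be unbounded even if $\mu=0$ \cite{DB}. For bounded solutions, Schauder estimates for all $p>1$ are proved in \cite{BDGLS,St} for $\mu=0$ and in \cite{An} for $\mu\in L^d$, $d>n+2$. Gradient bounds with data in an Orlicz space are given in \cite{AB}. We write $r_\lambda:=\lambda^{(p-2)/2}r$.

\begin{theorem}[Gradient continuity via intrinsic potentials]\label{thm:cty}
Let $u$ be a solution to \eqref{eq:u} with $p\in(1,2)$. If $p\le\frac{2n}{n+2}$, assume that $u\in L^\infty_{\rm loc}$ or that $Du\in L^q_{\rm loc}$ for some $q>\frac{n(2-p)}2$. If
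\begin{equation}\label{intrto0}
\sup_{\lambda\ge1}\lambda^{-1}\bI_\lambda(\cdot,r_\lambda)\to0\quad\text{locally uniformly in $\Omega_T$ as }r\to0,
\end{equation}
then $Du$ is continuous in $\Omega_T$.
\end{theorem}

\begin{corollary}[Riesz, Lorentz, and density criteria]\label{cor:cty}
Theorem \ref{thm:cty} holds with \eqref{intrto0} replaced by any one of the following conditions:
\begin{enumerate}
\item[(a)] $p\ge\frac{2n}{n+1}$ and \eqref{rieszto0} holds;
\item[(b)] $\mu\in L^{n+2,1}$ locally in $\Omega_T$;
\item[(c)] $|\mu|(Q_\rho(z))\le\rho^{n+1}h(\rho)$ for all $Q_\rho(z)\Subset\Omega_T$, where $\int_0^1h(\rho)\,d\rho/\rho<\infty$.
\end{enumerate}
If in case (c) we have $\omega(\rho)+h(\rho)\le C\rho^\delta$ for some $\delta>0$, then $Du$ is locally H\"older continuous.
\end{corollary}

\begin{theorem}[Sharpness of the Riesz criterion]\label{thm:sharp2}
If $1<p<\frac{2n}{n+1}$, there is a bounded solution to \eqref{model} such that \eqref{rieszto0} holds and $Du\in L^q$ for all $q<\infty$, but $Du$ is not locally bounded.
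\end{theorem}

We now describe the proofs. In \cite{KM13,DZ}, $Du$ is compared in $L^q$ with the gradient of a solution $w$ to the homogeneous equation. We compare $u$ itself with $w$ in $L^\infty_tL^1_x$. By the classical $L^1$ contraction, the error is linear in $\mu$ for every $p>1$. The difficulty is that for $p\le\frac{2n}{n+1}$ an $L^1$ bound gives no regularity for $w$. We therefore carry a Morrey norm of the time slices of $u$ through the iteration. This norm is propagated by the equation (Lemma \ref{lem:prop}). When $\theta>\theta_*$, it bounds $w$ (Lemma \ref{lem:wbound}) and improves at small scales (Lemma \ref{lem:improve}). It only has to stay bounded along the iteration, which is why a maximal function suffices in \eqref{hyp}.

The exit time arguments that close the iteration are adapted from \cite{KM13,DZ}, and the truncation estimates go back to \cite{BG}. The example in Theorem \ref{thm:sharp}(i) is motivated by the theory of the very fast diffusion equation, where Dirac masses \cite{BF} and, more generally, measures on sets of zero capacity \cite{Pi} do not diffuse.

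Section \ref{sec2} contains preliminaries, and Section \ref{sec3} treats homogeneous equations. The pointwise estimates are proved in Section \ref{sec4} and the continuity results in Section \ref{sec5}. The counterexamples are in Section \ref{sec6}.

\section{Notation and basic inequalities}\label{sec2}
\subsection{Notation}
In Sections \ref{sec2}--\ref{sec5}, $\theta\in[0,n)$ satisfies $\theta>\theta_*$. Constants $c$ depend on $n,p,\nu,L,\theta$, and further dependences are indicated. Balls and cylinders are centered at the origin unless stated otherwise. H\"older norms refer to the distance $|(x,t)|_{\rm par}=\max\{|x|,|t|^{1/2}\}$. We put $T_k(r)=\max\{-k,\min\{r,k\}\}$ and often omit the arguments $(x,t)$ of $a$. With $\cV(\xi,\eta):=(s+|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$, conditions \eqref{growth} and \eqref{elliptic} imply
\begin{equation}\label{struct}
\begin{gathered}
\langle a(\xi)-a(\eta),\xi-\eta\rangle\ge c^{-1}\cV(\xi,\eta),\qquad |a(\xi)-a(\eta)|\le c|\xi-\eta|^{p-1},\\
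\langle a(\xi),\xi\rangle\ge c^{-1}|\xi|^p-cs^p.
\end{gathered}
\end{equation}

\emph{Rescaling} $Q_\rho^\lambda(z_0)$ to $Q_1$ means passing to
$$
\tilde u(x,t)=(\lambda\rho)^{-1}u(x_0+\rho x,t_0+\lambda^{2-p}\rho^2t).
$$
This function solves an equation of the same type, with the same $\nu,L$, with $s/\lambda$ and $\omega(\rho\,\cdot)$ in place of $s$ and $\omega$, and with the image of $\mu/(\lambda\rho^{n+1})$ as datum. The quantities $\bI$, $\bM$, $[\mu]_{\theta,Q}$, and the quantities $\|u\|_{\theta,Q}$, $N$, $\bg$ defined next, are all divided by $\lambda$.

\subsection{Morrey norms and the excess}
For an intrinsic cylinder $Q=B_\rho(x_0)\times I$ and $f\in C^0(\bar I;L^1(B_\rho(x_0)))$, let
$$
\|f\|_{\theta,Q}:=\sup_{t\in I}\ \sup_{y\in\R^n,\ 0<\sigma\le\rho}\Big(\frac\rho\sigma\Big)^\theta\frac1{\rho^{n+1}}\int_{B_\sigma(y)\cap B_\rho(x_0)}|f(x,t)|\,dx .
$$
We also use $\|f\|_{0,Q}=\rho^{-n-1}\sup_t\|f(t)\|_{L^1(B_\rho(x_0))}$. Clearly $\|f\|_{0,Q}\le\|f\|_{\theta,Q}\le c\rho^{-1}\sup_Q|f|$. If $Q'\subset Q$ has radius $\rho'$, then
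\begin{equation}\label{restrict}
\|f\|_{\theta,Q'}\le(\rho/\rho')^{n+1-\theta}\|f\|_{\theta,Q},\qquad[\mu]_{\theta,Q'}\le(\rho/\rho')^{n+1-\theta}[\mu]_{\theta,Q},
\end{equation}
and the same holds with $0$ in place of $\theta$. For a solution $u$ we set
$$
N(Q):=\min_{k\in\R}\|u-k\|_{\theta,Q}.
$$
This is lower semicontinuous under convergence of $u$ in $C^0(\bar I;L^1)$.

Fix a radial $\zeta\in C_0^\infty(B_1)$ with $\zeta\ge0$ and $\int\zeta=1$, and let $\zeta_\rho=\rho^{-n}\zeta(\cdot/\rho)$. For $z=(x,t)$, with convolution in space only, define
\begin{gather*}
\bg(z,\rho):=D(u*\zeta_\rho)(z),\qquad\ell_{z,\rho}(y):=(u*\zeta_\rho)(z)+\bg(z,\rho)\cdot(y-x),\\
E(z,\rho):=\|u-\ell_{z,\rho}\|_{0,Q_\rho(z)}.
\end{gather*}
The function $\bg(\cdot,\rho)$ is continuous. By the theorems of Fubini and Lebesgue,
\begin{equation}\label{leb}
\bg(z,\rho)\to Du(z)\quad\text{as $\rho\to0$, for a.e. }z\in\Omega_T.
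\end{equation}
Affine functions are always independent of time. The map $u\mapsto\ell_{z,\rho}$ is linear and fixes affine functions. Hence, for every affine $\ell$,
\begin{equation}\label{quasi}
|\bg(z,\rho)-D\ell|+E(z,\rho)\le c\|u-\ell\|_{0,Q_\rho(z)}.
\end{equation}
In particular $|\bg(z,\rho)|+E(z,\rho)\le cN(Q_\rho(z))$, and
\begin{equation}\label{gdiff}
|\bg(z',\tau\rho)-\bg(z,\rho)|+E(z',\tau\rho)\le c\tau^{-n-1}E(z,\rho)\quad\text{if }Q_{\tau\rho}(z')\subset Q_\rho(z).
\end{equation}

\subsection{Cauchy--Dirichlet problems}
Let $Q=B\times(t_1,t_2)$, where $B$ is a ball. Solutions in $Q$ are taken in $C^0([t_1,t_2];L^2(B))\cap L^p(t_1,t_2;W^{1,p}(B))$, and test functions are justified by Steklov averages. For $f$ vanishing on the lateral boundary we have \cite[Chapter I, Proposition 3.1]{DB}
\begin{equation}\label{sob}
\int_Q|f|^{p(n+2)/n}\,dxdt\le c\int_Q|Df|^p\,dxdt\,\Big(\sup_t\int_Bf^2\,dx\Big)^{p/n}.
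\end{equation}

We call a solution \emph{regular} if $u$ and $\mu$ are bounded functions. Let $h$ be a regular solution or a smooth function on $\overline Q$. Then $h_t\in L^{p'}(t_1,t_2;W^{-1,p'}(B))$. By monotone operator theory \cite{Li}, the problem with lateral values $h$, bounded initial values, and a bounded right-hand side $f$ has a unique solution $w$. This solution is again regular. Indeed, subtract $(t-t_1)\|f\|_\infty$ from $w$ and test with $(w-k)_+$ for large $k$. By \eqref{struct} and \eqref{sob},
$$
\int_Q(w-k)_+^{p(n+2)/n}\,dxdt\le c\,(s^p|\{w>k\}|)^{1+p/n},
$$
so $w$ is bounded above by Stampacchia's lemma. The same applies to $-w$.

\begin{lemma}\label{lem:L1}
Let $u$ be a regular solution in $Q$. Let $w$ solve
\begin{equation}\label{eq:w}
w_t-\Div a(x,t,Dw)=0
\end{equation}
in $Q$ with the lateral values of $u$, and put $m=\|(u-w)(t_1)\|_{L^1(B)}+|\mu|(Q)$. Then
$$
\sup_t\|(u-w)(t)\|_{L^1(B)}\le m,\qquad\int_{Q\cap\{|u-w|<1\}}\cV(Du,Dw)\,dxdt\le cm.
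$$
\end{lemma}
\begin{proof}
Test the difference of the equations with $T_k(u-w)/k$ and use \eqref{struct}. Let $k\to0$ for the first inequality, and take $k=1$ for the second.
\end{proof}

\begin{lemma}\label{lem:stab}
Suppose that $Q\subset Q_1$, that $v=w$ on the parabolic boundary $\partial_{\rm par}Q$, and that $(v-w)_t-\Div(a(Dv)-a(Dw))=\Div F$ in $Q$. If $s+\|Dw\|_{L^p}+\|F\|_{L^{p'}}\le K$, then
$$
\sup_t\|(v-w)(t)\|_{L^2(B)}+\|Dv-Dw\|_{L^p(Q)}\le c(K)\|F\|_{L^{p'}(Q)}.
$$
\end{lemma}
\begin{proof}
Let $X=\|Dv-Dw\|_{L^p}$. Testing with $v-w$ gives
$$
\sup_t\|(v-w)(t)\|_{L^2}^2+\int_Q\cV(Dv,Dw)\,dxdt\le c\|F\|_{L^{p'}}X.
$$
By H\"older's inequality, $X^2\le c(K+X)^{2-p}\int_Q\cV(Dv,Dw)$. Hence $X\le c(K+X)^{2-p}\|F\|_{L^{p'}}$. Since $2-p<1$, we first get $X\le c(K)$ and then $X\le c(K)\|F\|_{L^{p'}}$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $u$ be a solution in $Q_1$, $t_1\in(-1,0)$, and $Q=B_{1/2}\times(t_1,0)$. Let $\phi_j(x,t)=\zeta_{1/j}(x)\,j\phi(jt)$, where $0\le\phi\in C_0^\infty(0,1)$ has integral one. For large $j$, let $u_j$ be the regular solution in $Q$ with datum $\mu_j=\mu*\phi_j$ and with $u_j=u*\phi_j$ on $\partial_{\rm par}Q$. Then $u_j\to u$ in $C^0([t_1,0];L^2(B_{1/2}))$ and $Du_j\to Du$ in $L^p(Q)$. Moreover, for all $y$ and $\sigma\le1$,
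$$
|\mu_j|(Q)\le|\mu|(Q_1),\qquad|\mu_j|\big(Q\cap(B_\sigma(y)\times\R)\big)\le\sigma^\theta[\mu]_{\theta,Q_1}.
$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:stab} with $v=u_j$, $w=u*\phi_j$, and $F=a(Du*\phi_j)-a(Du)*\phi_j$, which tends to zero in $L^{p'}(Q)$. The last assertion holds because $\mu_j$ is an average of translates of $\mu$.
\end{proof}

\section{Estimates for homogeneous equations}\label{sec3}
The first lemma does not use \eqref{dini}.

\begin{lemma}\label{lem:sup}
Let $w$ be a bounded solution to \eqref{eq:w}.
\begin{enumerate}
\item[(a)] If the equation holds in $Q_1$ and $s+\|w\|_{\theta,Q_1}\le K$, then $\sup_{Q_{1/2}}|w|\le c(K)$.
\item[(b)] If the equation holds in $B_R\times(-\infty,0)$, then
$$
\sup_{B_{R/2}\times(-\infty,0)}|w|\le csR+cR^{-n}\sup_{t<0}\int_{B_R}|w(x,t)|\,dx.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: De Giorgi's lemma.} There is $\gamma_0>0$ such that a solution in $Q_1$ with $s\le1$, $|w|\le1$, and $\int_{Q_1}|w|\le\gamma_0$ satisfies $|w|\le\frac12$ in $Q_{1/2}$. To see this, let $k_j=\frac12-2^{-j-2}$, $r_j=\frac12+2^{-j-1}$, and $Y_j=|Q_{r_j}\cap\{w>k_j\}|$. Test with $(w-k_j)_+\varphi^p$, where $\varphi$ is a cutoff between $Q_{r_{j+1}}$ and $Q_{r_j}$. For $f=(w-k_j)_+\varphi$ we get
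$$
\sup_t\int f^2\,dx+\int|Df|^p\,dxdt\le c4^jY_j.
$$
By \eqref{sob}, $Y_{j+1}\le c^{j+1}Y_j^{1+p/n}$. Since $Y_0\le4\gamma_0$, we have $Y_j\to0$ if $\gamma_0$ is small. The same applies to $-w$.

\emph{Step 2: Proof of (a).} For $H_0\ge K$ to be chosen, set
$$
H_i=2^iH_0,\qquad\sigma_i=\Big(\frac K{\gamma_0H_i}\Big)^{1/(n-\theta)},\qquad\tau_i=H_i^{2-p}\sigma_i^p.
$$
The condition $\theta>\theta_*$ says that $2-p<p/(n-\theta)$. So we can fix $H_0=c(K)$ with $\sum\sigma_i\le\frac12$ and $\sum\tau_i\le\frac12$. Let
$$
D_i=B_{1-\sum_{j>i}\sigma_j}\times\Big(-1+\sum_{j>i}\tau_j,\,0\Big).
$$
As $w$ is bounded, $|w|\le H_i$ in $D_i$ for large $i$. Suppose that this holds for some $i\ge1$, and let $(y,t)\in D_{i-1}$. The cylinder $Q_{\sigma_i}^{H_i/\sigma_i}(y,t)$ has height $\tau_i$ and lies in $D_i$. On each of its time slices, $\int|w|\,dx\le K\sigma_i^\theta=\gamma_0H_i\sigma_i^n$. Also $s\sigma_i\le H_i$. By Step 1 and rescaling, $|w|\le H_{i-1}$ in the cylinder of half the radius. Hence $|w|\le H_{i-1}$ in $D_{i-1}$. Descending to $i=0$ proves (a).

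\emph{Step 3: Proof of (b).} After rescaling with $\lambda=s+R^{-n-1}\sup_t\|w(t)\|_{L^1(B_R)}$, we have $R=1$ and $s+\sup_t\|w(t)\|_{L^1(B_1)}\le1$. Repeat Step 2 with $K=1$, with $0$ in place of $\theta$, and with the time interval $(-\infty,0)$ in every $D_i$. No condition on the $\tau_i$ is needed now.
\end{proof}

We turn to the equation
\begin{equation}\label{eq:v}
v_t-\Div a_0(t,Dv)=0,
\end{equation}
where $a_0$ satisfies \eqref{growth} and \eqref{elliptic}. We use the following known result.

\begin{theorem}\label{thm:C1a}
Let $s\le1$ and let $v$ solve \eqref{eq:v} in $Q_1$ with $|v|\le K$. Then $\|Dv\|_{C^{0,\alpha}(Q_{1/2})}\le A$, where $\alpha\in(0,1)$ and $A$ depend only on $n,p,\nu,L,K$.
\end{theorem}

For $n\ge2$ and all $p>1$ this is contained in \cite[Theorem 4.1]{St}; see also \cite{An}. For $p>\frac{2n}{n+2}$, and so whenever $n=1$, it follows from the Caccioppoli inequality, the Lipschitz estimate of \cite[Chapter VIII]{DB}, and \cite[Theorem 3.2]{KM13}. The last two results are restated in \cite[Theorems 4.5 and 3.1]{DZ}.

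\begin{lemma}\label{lem:decay}
Let $s\le1$, let $v$ solve \eqref{eq:v} in $Q_1$ with $\|Dv\|_{C^{0,\alpha}(Q_1)}\le A$, and let $\tau\in(0,1]$.
\begin{enumerate}
\item[(a)] If $\xi\in\R^n$ and $X=\sup_{Q_\tau}|Dv-\xi|$, then $\osc_{Q_\tau}(v-\xi\cdot x)\le c\tau(X+X^{p-1})$. In particular, there is an affine $\ell_\tau$ with
$$
\sup_{Q_\tau}|v-\ell_\tau|\le c(A)\tau^{1+\alpha_1},\qquad\alpha_1:=\alpha(p-1).
$$
\item[(b)] For $\kappa\in(0,1)$ there are $c_\kappa\ge1$ and $\beta_\kappa>0$, depending also on $A$ and $\alpha$, such that for every affine $\ell$ with $|D\ell|\ge\kappa$,
$$
\inf_{\ell'\ \rm affine}\|v-\ell'\|_{0,Q_\tau}\le c_\kappa\tau^{\beta_\kappa}\|v-\ell\|_{0,Q_1}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
On each time slice of $Q_\tau$, the function $v-\xi\cdot x$ differs from $\int v\zeta_\tau\,dx$ by at most $2\tau X$. Moreover,
$$
\frac d{dt}\int v\zeta_\tau\,dx=-\int\langle a_0(t,Dv)-a_0(t,\xi),D\zeta_\tau\rangle\,dx.
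$$
Therefore
\begin{equation}\label{taylor}
\osc_{Q_\tau}(v-\xi\cdot x)\le c\tau\sup_{Q_\tau}\big(|Dv-\xi|+|a_0(t,Dv)-a_0(t,\xi)|\big).
\end{equation}
With \eqref{struct} this gives (a), where we take $D\ell_\tau=Dv(0,0)$.

For (b), let $e=\|v-\ell\|_{0,Q_1}$. We may assume that $\tau\le\frac1{16}$. Comparing $Dv$ with $D(v*\zeta_h)$, we get
$$
|Dv-D\ell|\le Ah^\alpha+ch^{-n-1}e\quad\text{in }Q_{1/2},\qquad0<h\le\tfrac12.
$$
So there is $e_0>0$, depending on $\kappa,A,\alpha,n$, such that $e\le e_0$ implies $|Dv-D\ell|\le\kappa/2$ in $Q_{1/2}$. If $e>e_0$, then (b) follows from (a).

Let $e\le e_0$. On the convex set $\{|\xi-D\ell|\le\kappa/2\}$ we have $\kappa/2\le|\xi|\le A+1$, so $D_\xi a_0$ is bounded and uniformly elliptic there. Hence $v-\ell$ and its spatial difference quotients solve linear uniformly parabolic equations in divergence form, inside $Q_{1/2}$. Local boundedness and the Caccioppoli inequality for $v-\ell$ give $\|Dv-D\ell\|_{L^2(Q_{1/8})}\le c_\kappa e$. The De Giorgi--Nash--Moser theorem \cite[Chapter VI]{Lie}, applied to the difference quotients, then gives $\osc_{Q_\tau}Dv\le c_\kappa\tau^{\beta_\kappa}e$. Since $a_0(t,\cdot)$ is Lipschitz on that convex set, \eqref{taylor} with $\xi=Dv(0,0)$ proves (b).
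\end{proof}

\section{Pointwise gradient estimates}\label{sec4}
\subsection{Comparison results}
We first show that Morrey bounds persist over time intervals of any length.

\begin{lemma}\label{lem:prop}
Let $u$ be a regular solution in $B_1\times(t_1,0)$. Suppose that $s\le K$, that $\sup_t\|u(t)\|_{L^1(B_1)}\le K$, and that
$$
\int_{B_\sigma(y)}|u(x,t_1)|\,dx+|\mu|\big(B_\sigma(y)\times(t_1,0)\big)\le K\sigma^\theta\quad\text{whenever }B_\sigma(y)\subset B_1.
$$
Then $\sup_t\int_{B_\sigma(y)\cap B_{1/2}}|u(x,t)|\,dx\le cK\sigma^\theta$ for all $y$ and $\sigma$, with $c$ independent of $K$ and $t_1$.
\end{lemma}
\begin{proof}
It suffices to consider $y\in B_{1/2}$ and $\sigma\le\frac12$. Put $\Phi(R)=\sup_t\|u(t)\|_{L^1(B_R(y))}$ for $R\le\frac12$. Let $w$ solve \eqref{eq:w} in $B_R(y)\times(t_1,0)$ with the lateral values of $u$ and with \emph{zero} initial values. By Lemma \ref{lem:L1},
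$$
\sup_t\|(u-w)(t)\|_{L^1(B_R(y))}\le KR^\theta.
$$
For $t<t_1$, set $w=0$ and replace $a$ by $(s^2+|\xi|^2)^{(p-2)/2}\xi$. Then $w$ is a bounded solution in $B_R(y)\times(-\infty,0)$, and Lemma \ref{lem:sup}(b) applies. For $\sigma\le R/2$ we obtain
$$
\Phi(\sigma)\le KR^\theta+c\sigma^n\big(sR+R^{-n}(\Phi(R)+KR^\theta)\big)\le c(\sigma/R)^n\Phi(R)+cKR^\theta.
$$
The resulting inequality is trivial for $R/2<\sigma\le R$. Since $\theta<n$ and $\Phi(\frac12)\le K$, Campanato's iteration gives $\Phi(\sigma)\le cK\sigma^\theta$.
\end{proof}

\begin{lemma}\label{lem:wbound}
Let $u$ be a regular solution in $Q_1$ with $s\le1$ and $\|u\|_{\theta,Q_1}+|\mu|(Q_1)\le K$. Let $w$ solve \eqref{eq:w} with $w=u$ on $\partial_{\rm par}Q_1$. Then $\sup_{Q_{1/4}}|w|\le c(K)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:L1}, $\|w\|_{0,Q_1}\le K$. Since $w(-1)=u(-1)$, Lemma \ref{lem:prop} applied to $w$ gives $\|w\|_{\theta,Q_{1/2}}\le c(K)$. Now use Lemma \ref{lem:sup}(a) in $Q_{1/2}$.
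\end{proof}

\begin{lemma}\label{lem:improve}
For $K\ge1$ and $\eta\in(0,1)$ there are $\epsilon,\sigma_0\in(0,\frac14]$ with the following property. If $u$ is a regular solution in $Q_1$ with $s\le1$, $\|u\|_{\theta,Q_1}\le K$, and $[\mu]_{\theta,Q_1}\le\epsilon$, then
$$
\int_{B_\sigma(y)}|u(x,t)|\,dx\le\eta\sigma^\theta\quad\text{for all }(y,t)\in Q_{1/2},\ \sigma\le\sigma_0.
$$
\end{lemma}
\begin{proof}
Let $P(H,r,\bar\sigma)$ be the statement that $\int_{B_\sigma(y)}|u(x,t)|\,dx\le H\sigma^\theta$ for all $(y,t)\in Q_r$ and $\sigma\le\bar\sigma$. Then $P(K,\frac34,\frac14)$ holds. We show that for $\eta\le H\le K$ and $\frac12\le r'<r\le\frac34$,
\begin{equation}\label{halve}
P(H,r,\bar\sigma)\quad\Longrightarrow\quad P(H/2,r',\bar\sigma'),
\end{equation}
where $\bar\sigma'>0$ depends only on $\bar\sigma,r-r',\eta,K$ and the structural constants. The lemma follows by applying \eqref{halve} $\lceil\log_2(K/\eta)\rceil$ times.

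Let $(y,t)\in Q_{r'}$. For small $R$, put $\Lambda=HR^{\theta-n-1}$ and $Q=Q_R^\Lambda(y,t)$. The height of $Q$ is
$$
\Lambda^{2-p}R^2=H^{2-p}R^{(2-p)(\theta-\theta_*)}.
$$
So there is $\bar R\le\bar\sigma$, with the dependence allowed for $\bar\sigma'$, such that $\Lambda\ge1$ and $Q^\Lambda_{2R}(y,t)\subset Q_r$ for $R\le\bar R$. Then $\|u\|_{\theta,Q}\le\Lambda$. If $\epsilon\le\eta$, we also have $|\mu|(Q)\le\epsilon R^\theta\le\Lambda R^{n+1}$.

Let $w$ solve \eqref{eq:w} with $w=u$ on $\partial_{\rm par}Q$. After rescaling, Lemma \ref{lem:wbound} applies with the constant $2$ in place of $K$. It gives $|w|\le cHR^{\theta-n}$ in $Q^\Lambda_{R/4}(y,t)$. By Lemma \ref{lem:L1}, for $\delta\le\frac14$,
$$
\int_{B_{\delta R}(y)}|u(x,t)|\,dx\le cH\delta^nR^\theta+\epsilon R^\theta.
$$
Fix $\delta$ with $c\delta^{n-\theta}\le\frac14$ and take $\epsilon=\eta\delta^\theta/4$. This proves \eqref{halve} with $\bar\sigma'=\delta\bar R$.
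\end{proof}

We can now prove the main comparison estimate. From here on, $r_0:=1/64$.

\begin{proposition}\label{prop:comp}
For each $\eta\in(0,1)$ there is $\epsilon_1(\eta)\in(0,1)$ with the following property. Let $u$ be a solution in $Q_1$ with
$$
s\le1,\qquad N(Q_1)\le1,\qquad[\mu]_{\theta,Q_1}+\omega(1)\le\epsilon_1(\eta).
$$
Then there is a solution $v$ to \eqref{eq:v} in $Q_{r_0}$, with $a_0=a(0,\cdot,\cdot)$, such that
\begin{gather}
\|Dv\|_{C^{0,\alpha}(Q_{r_0})}\le c,\qquad\|u-v\|_{0,Q_{r_0}}\le c\big(|\mu|(Q_1)+\omega(1)\big),\label{comp1}\\
\|u-v\|_{\theta,Q_{r_0}}+\int_{Q_{r_0}}\min\{1,|Du-Dv|\}\,dxdt\le\eta.\label{comp2}
\end{gather}
The constants $c$ and $\alpha$ do not depend on $\eta$.
\end{proposition}
\begin{proof}
\emph{Step 1: Reduction to regular solutions.} Subtracting a constant, we assume that $\|u\|_{\theta,Q_1}\le1$. Let $u_j$ be given by Lemma \ref{lem:approx} with $t_1=-\frac14$. The initial values $(u*\phi_j)(t_1)$ inherit the Morrey bound of $u$. So Lemma \ref{lem:prop}, rescaled to $B_{1/2}$, gives for large $j$
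$$
\|u_j\|_{\theta,Q_{1/4}}\le c,\qquad[\mu_j]_{\theta,Q_{1/4}}\le c\epsilon_1,\qquad|\mu_j|(Q_{1/4})\le|\mu|(Q_1).
$$
It suffices to find solutions $v_j$ with $|v_j|\le c$ that satisfy \eqref{comp1} and \eqref{comp2} for $u_j$. Indeed, $Dv_j$ and, by Lemma \ref{lem:decay}(a), $v_j$ are then locally equicontinuous, and we can pass to the limit along a subsequence. We drop the index $j$ from $u_j$ and $v_j$.

\emph{Step 2: Proof of \eqref{comp1}.} Let $w$ solve \eqref{eq:w} in $Q_{1/4}$ with $w=u$ on the parabolic boundary. By Lemma \ref{lem:wbound}, $|w|\le c$ in $Q_{1/16}$. The Caccioppoli inequality gives $\|Dw\|_{L^p(Q_{1/32})}\le c$.

Let $v$ solve \eqref{eq:v} in $Q_{1/32}$ with $v=w$ on the parabolic boundary. Constants solve \eqref{eq:v}, so $|v|\le c$, and Theorem \ref{thm:C1a} gives the first bound in \eqref{comp1}. Lemma \ref{lem:stab} for $a_0$, with $F=a_0(Dw)-a(Dw)$, and \eqref{dini} yield
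\begin{equation}\label{w-v}
\sup_t\|(w-v)(t)\|_{L^2(B_{1/32})}+\|Dw-Dv\|_{L^p(Q_{1/32})}\le c\,\omega(1).
\end{equation}
Together with Lemma \ref{lem:L1}, this gives the second bound in \eqref{comp1}.

\emph{Step 3: Proof of \eqref{comp2}.} Let $\eta'\in(0,1)$. By Lemma \ref{lem:improve} in $Q_{1/4}$ and the bound for $v$, there is $\sigma_0=\sigma_0(\eta')$ such that, for all sufficiently small $\epsilon_1$,
$$
\sup_{-r_0^2<t<0}\int_{B_\sigma(y)\cap B_{r_0}}|u-v|\,dx\le\eta'\sigma^\theta\quad\text{if }\sigma\le\sigma_0.
$$
For $\sigma>\sigma_0$ the left side is at most $c\epsilon_1\sigma_0^{-\theta}\sigma^\theta$, by \eqref{comp1}. Choosing first $\eta'$ and then $\epsilon_1$ small, we get $\|u-v\|_{\theta,Q_{r_0}}\le\eta/2$.

Since $s\le1$, we have
$$
\min\{1,|Du-Dw|\}^2\le c(1+|Dw|)^{2-p}\,\cV(Du,Dw).
$$
We use this on $\{|u-w|<1\}$, together with Lemma \ref{lem:L1}, the Cauchy--Schwarz inequality, and $2-p<p$. The set $\{|u-w|\ge1\}$ has measure at most $\epsilon_1$. In view of \eqref{w-v}, the integral in \eqref{comp2} is at most $c\epsilon_1^{1/2}$, which is at most $\eta/2$ for small $\epsilon_1$.
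\end{proof}

\subsection{The iteration}
We fix a vertex $z$ and omit it from the notation. Put $N(\rho)=N(Q_\rho)$ and
$$
\Psi(\rho):=\frac{|\mu|(Q_\rho)}{\rho^{n+1}}+\omega(\rho),\qquad\bJ(r):=\int_0^r\Psi(\rho)\,\frac{d\rho}\rho.
$$
Since $\Psi(\rho)\le c\int_\rho^{2\rho}\Psi(\sigma)\,d\sigma/\sigma$, we have
\begin{equation}\label{sum}
\sum_{j\ge0}\Psi(\delta^j\rho)\le c\,\bJ(2\rho)\quad\text{for }0<\delta\le\tfrac12.
\end{equation}

\begin{lemma}\label{lem:step}
Let $\eta,\kappa\in(0,1)$, and let $u$ be a solution in $Q_\rho$ with
\begin{equation}\label{H}
s\le1,\qquad N(\rho)\le1,\qquad[\mu]_{\theta,Q_\rho}+\omega(\rho)\le\epsilon_1(\eta).
\end{equation}
Then for $0<\tau\le r_0$,
\begin{align}
E(\tau\rho)&\le c_1\tau^{\alpha_1}+c_1\tau^{-n-1}\Psi(\rho),\label{s1}\\
N(\tau\rho)&\le c_1|\bg(\tau\rho)|+c_1\tau^{\alpha_1}+c_1\tau^{-n-1}\eta,\label{s2}\\
E(\tau\rho)&\le c_\kappa\tau^{\beta_\kappa}E(\rho)+c_\kappa\tau^{-n-1}\Psi(\rho)\qquad\text{if }|\bg(\rho)|\ge\kappa.\label{s3}
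\end{align}
The constants do not depend on $\eta$. The constants $c_1\ge1$ and $\alpha_1$ do not depend on $\kappa$ either.
\end{lemma}
\begin{proof}
Rescale to $\rho=1$. Take $v$ from Proposition \ref{prop:comp}. Lemma \ref{lem:decay}(a), applied in $Q_{r_0}$, gives an affine $\ell$ with $\sup_{Q_\tau}|v-\ell|\le c\tau^{1+\alpha_1}$. By \eqref{restrict}, \eqref{comp1}, and \eqref{comp2},
$$
\|u-\ell\|_{0,Q_\tau}\le c\tau^{\alpha_1}+c\tau^{-n-1}\Psi(1),\qquad
\|u-\ell\|_{\theta,Q_\tau}\le c\tau^{\alpha_1}+\tau^{-n-1}\eta.
$$
The first bound and \eqref{quasi} give \eqref{s1}. The second bound and \eqref{quasi} give \eqref{s2}, because $N(\tau)\le\|u-\ell\|_{\theta,Q_\tau}+c|D\ell|$. Finally, $\|v-\ell_{z,1}\|_{0,Q_{r_0}}\le c(E(1)+\Psi(1))$ and $D\ell_{z,1}=\bg(1)$. So \eqref{s3} follows from Lemma \ref{lem:decay}(b), \eqref{comp1}, and \eqref{quasi}.
\end{proof}

For each $\kappa\in(0,1)$, fix $\delta_\kappa\in(0,r_0]$ with
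\begin{equation}\label{delta}
c_\kappa\delta_\kappa^{\beta_\kappa}\le\tfrac12,\qquad c_1\delta_\kappa^{\alpha_1}\le\tfrac14.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $u$ be a solution in $Q_{\rho_0}$, let $\rho_j=\delta_\kappa^j\rho_0$, and let $0\le i<k$. Suppose that for all $j$ with $i<j<k$, condition \eqref{H} holds at $\rho_j$ and $|\bg(\rho_j)|\ge\kappa$. Then
$$
|\bg(\rho_k)-\bg(\rho_i)|\le C_\kappa\big(E(\rho_i)+\bJ(2\rho_i)\big),
$$
where $C_\kappa$ depends only on $\kappa$ and the structural constants.
\end{lemma}
\begin{proof}
By \eqref{gdiff}, $|\bg(\rho_{j+1})-\bg(\rho_j)|+E(\rho_{j+1})\le C_\kappa E(\rho_j)$ for all $j$. By \eqref{s3}, $E(\rho_{j+1})\le\frac12E(\rho_j)+C_\kappa\Psi(\rho_j)$ for $i<j<k$. Summing and using \eqref{sum}, we get $\sum_{j=i}^{k}E(\rho_j)\le C_\kappa(E(\rho_i)+\bJ(2\rho_i))$. The claim follows.
\end{proof}

\begin{proposition}\label{prop:iter}
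There are $\epsilon_0,\eta\in(0,1)$ such that if $u$ is a solution in $Q_1(z)$ with $s\le1$ and
$$
N(1)+\bM_{\theta,1}(z,1)+\bJ(2)\le\epsilon_0,
$$
then \eqref{H} holds and $|\bg(\rho)|\le1$ for every $\rho\in(0,1]$.
\end{proposition}
\begin{proof}
\emph{Step 1: Choice of constants.} Let $\kappa=1/(4c_1)$, $\delta=\delta_\kappa$, and $\eta=\delta^{n+1}/(4c_1)$. Fix an integer $m\ge1$ with $C_\kappa c_1\delta^{m\alpha_1}\le\kappa/2$. The number $\epsilon_0$ is chosen last. If it is small, the last condition in \eqref{H} holds for all $\rho\le1$.

Let $\rho_0\in(\delta,1]$ be arbitrary and $\rho_j=\delta^j\rho_0$. By \eqref{restrict} and \eqref{quasi},
\begin{equation}\label{start}
N(\rho_j)+E(\rho_j)+|\bg(\rho_j)|\le c\delta^{-m(n+1)}\epsilon_0<\kappa\quad\text{for }0\le j<m.
\end{equation}

\emph{Step 2: Exit time argument.} We prove by induction that $N(\rho_k)\le1$ and $|\bg(\rho_k)|\le2\kappa$. For $k=0$ this follows from \eqref{start}. Let $k\ge1$ and assume the claim for all smaller indices. Let $i$ be the largest index less than $k$ with $|\bg(\rho_i)|<\kappa$. Then
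$$
E(\rho_i)\le c_1\delta^{m\alpha_1}+c\delta^{-m(n+1)}\epsilon_0.
$$
This follows from \eqref{start} if $i<m$, and from \eqref{s1} at $\rho_{i-m}$ with $\tau=\delta^m$ otherwise. By Lemma \ref{lem:chain},
$$
|\bg(\rho_k)|\le\kappa+\kappa/2+cC_\kappa\delta^{-m(n+1)}\epsilon_0\le2\kappa
$$
for small $\epsilon_0$. Then \eqref{s2} at $\rho_{k-1}$ and \eqref{delta} give $N(\rho_k)\le2c_1\kappa+\frac14+\frac14=1$.
\end{proof}

\subsection{Proof of the pointwise gradient estimates}
It remains to bound $N$ at the first scale by the $L^q$ average of $Du$. For $q<1$ there is no Poincar\'e inequality, and we argue by descent on the intrinsic parameter.

\begin{lemma}\label{lem:top}
Let $q>\frac{n(2-p)}2$. If $q\ge1$, assume that $\theta\le n+1-\frac nq$. There is $\varrho\in(0,\frac14]$, and for each $\eta\in(0,1)$ there is $\epsilon\in(0,1)$, both depending also on $q$, such that every solution in $Q_1$ with
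$$
\Big(\fint_{Q_1}(|Du|+s)^q\,dxdt\Big)^{1/q}+[\mu]_{\theta,Q_1}+\omega(1)\le\epsilon
$$
satisfies $N(Q_\varrho)\le\eta$.
\end{lemma}
\begin{proof}
Constants may depend on $q$ in this proof. By lower semicontinuity, it suffices to prove the conclusion for the approximations $u_j$ of Lemma \ref{lem:approx} with $j$ large. Note that $s\le\epsilon$.

\emph{Case 1: $q\ge1$.} Take for $t_1\in(-1,-\frac12)$ a Lebesgue point of $t\mapsto\int_{B_1}|Du|^q\,dx$ at which this function is at most $c\epsilon^q$. Then $\|Du_j(t_1)\|_{L^q(B_{1/2})}\le c\epsilon$ for large $j$. Let $k_j$ be the mean of $u_j(t_1)$ over $B_{1/2}$. Our assumption on $\theta$ allows the Sobolev--Poincar\'e inequality with exponent $\frac n{n-\theta}$. With H\"older's inequality it gives
$$
\int_{B_\sigma(y)\cap B_{1/2}}|u_j(t_1)-k_j|\,dx\le c\epsilon\sigma^\theta.
$$
Test the equation with $\varphi(x)T_\epsilon(u_j-k_j)/\epsilon$, where $\varphi$ is a cutoff between $B_{1/4}$ and $B_{1/2}$. By \eqref{growth} and \eqref{struct},
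$$
\sup_t\int_{B_{1/4}}|u_j-k_j|\,dx\le c\epsilon+\frac{cs^p}\epsilon+c\int_{t_1}^0\!\int_{B_{1/2}}(|Du_j|+s)^{p-1}\,dxdt\le c\epsilon^{p-1}.
$$
Lemma \ref{lem:prop}, rescaled to $B_{1/4}$, gives $\|u_j-k_j\|_{\theta,Q_{1/8}}\le c\epsilon^{p-1}$. So $\varrho=\frac18$ works.

\emph{Case 2: $q<1$.} We first note that for each $\eta'>0$ there is $\epsilon'>0$ such that, for any solution in $Q_1$ with $s\le1$,
\begin{equation}\label{small}
N(Q_1)\le1,\quad\int_{Q_1}|Du|^q\,dxdt+[\mu]_{\theta,Q_1}+\omega(1)\le\epsilon'\quad\Longrightarrow\quad N(Q_{r_0})\le\eta'.
\end{equation}
Indeed, apply Proposition \ref{prop:comp} with a small parameter $\eta''$. As $\min\{1,|Du|\}\le|Du|^q$, we get $\int_{Q_{r_0}}\min\{1,|Dv|\}\le\eta''+\epsilon'$. By the H\"older bound in \eqref{comp1}, $\sup|Dv|$ is then small. So is $\osc v$, by Lemma \ref{lem:decay}(a) with $\xi=0$. Now \eqref{comp2} gives \eqref{small}.

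Take $t_1=-\frac14$, and from now on let $N$ refer to $u_j$. Choose $\gamma>\frac{2-p}2$ with
\begin{equation}\label{gamma}
\gamma(n+1-\theta)<1,\qquad\gamma(n+2)-(2-p)<q.
\end{equation}
This is possible because at $\gamma=\frac{2-p}2$ these inequalities read $\theta>\theta_*$ and $q>\frac{n(2-p)}2$. In particular $\gamma<1$. Put
$$
\Lambda_i=2^i,\qquad\rho_i=\varrho\Lambda_i^{-\gamma},\qquad\tau_i=\Lambda_i^{2-p}\rho_i^2\qquad(i\ge0),
$$
and fix $\varrho$ so that $\sum\rho_i\le\frac14$ and $\sum\tau_i\le\frac1{16}$. Let
$$
D_i=\Big\{(x,t):\ |x|\le\sum_{l<i}\rho_l,\ -\sum_{l<i}\tau_l\le t\le0\Big\}.
$$
For $z\in D_i$, the closure of $P_i(z):=Q^{\Lambda_i}_{\rho_i}(z)$ lies in $D_{i+1}$. We claim that for all $i\ge0$,
\begin{equation}\label{desc}
N(P_i(z))\le\eta\Lambda_i\quad\text{for every }z\in D_i.
\end{equation}
The case $i=0$ is the assertion of the lemma. For large $i$, \eqref{desc} holds because $N(P_i(z))\le c\|u_j\|_\infty/\rho_i$ and $\gamma<1$.

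Assume \eqref{desc} for some $i\ge1$, and let $z'\in D_i$. After rescaling $P_i(z')$ to $Q_1$, the sum in \eqref{small} is at most
$$
\frac{c\epsilon^q}{\Lambda_i^q\rho_i^n\tau_i}+\frac{c\epsilon}{\Lambda_i\rho_i^{n+1-\theta}}+\epsilon\le c\varrho^{-n-2}\epsilon^q,
$$
by Lemma \ref{lem:approx} and \eqref{gamma}. For small $\epsilon$, independent of $i$ and $j$, \eqref{small} gives constants $k(z')$ with
$$
\|u_j-k(z')\|_{\theta,P'(z')}\le\eta'\Lambda_i,\qquad P'(z'):=Q^{\Lambda_i}_{r_0\rho_i}(z').
$$
Now let $z\in D_{i-1}$. The radii and heights of $P'(z')$ and $P_{i-1}(z)$ are comparable, with absolute constants. So $P_{i-1}(z)$ is covered by a chain of at most $c(n)$ cylinders $P'(z')$ with $z'\in\overline{P_{i-1}(z)}$, in which consecutive cylinders share a ball of radius $r_0\rho_i/2$ on some time slice. Consecutive constants $k(z')$ then differ by at most $c\eta'\Lambda_i\rho_i$. Hence $N(P_{i-1}(z))\le c\eta'\Lambda_{i-1}$. With $\eta'=\eta/c$, this is \eqref{desc} for $i-1$.
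\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z_0$ satisfy \eqref{leb}. If $q\ge1$, then $n+1-\frac nq>\max\{0,\theta_*\}$. As $\bM_{\theta,\lambda}$ is nondecreasing in $\theta$, we may assume in that case that $\theta\le n+1-\frac nq$. Given $c$, choose $R_0$ with $\int_0^{2R_0}\omega(\rho)\,d\rho/\rho\le1/c$.

Rescale $Q_r^\lambda(z_0)$ to $Q_1$. If $c$ is large, \eqref{hyp} and Lemma \ref{lem:top} give $N(Q_\varrho)\le\epsilon_0/2$, and Proposition \ref{prop:iter} applies in $Q_\varrho$. In the original variables, $|\bg(z_0,\rho)|\le\lambda$ for all small $\rho$. Let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:riesz}]
The first assertion follows from \eqref{M0} and from Theorems \ref{thm:main} and \ref{thm:sharp}(i) with $\theta=0$. For $\lambda\ge1$ we have $Q^\lambda_{r_\lambda}(z)\subset Q_r(z)$ for all $r$, and therefore
\begin{equation}\label{tostandard}
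\begin{gathered}
\fint_{Q^\lambda_{r_\lambda}(z)}(|Du|+s)^q\,dxdt\le\lambda^{\frac{n(2-p)}2}\fint_{Q_r(z)}(|Du|+s)^q\,dxdt,\\
\bI_\lambda(z,r_\lambda)\le\lambda^{\frac{(n+1)(2-p)}2}\,\bI_1(z,r).
\end{gathered}
\end{equation}
Let $\lambda\ge1$ be the right side of \eqref{standard}, with a sufficiently large constant. By \eqref{tostandard}, the hypothesis of \eqref{known} holds with $r_\lambda$ in place of $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lip}]
Let $\sigma\le\rho\le r$. The set $Q^\lambda_\rho(z)\cap(B_\sigma(y)\times\R)$ is covered by at most $c(\rho/\sigma)^2$ cylinders $Q^\lambda_{2\sigma}(z')$ with $z'\in\overline{Q_\rho^\lambda(z)}$. Each has $|\mu|$-measure at most $c\sigma^{n+1}\bI_\lambda(z',4\sigma)$. Hence
\begin{equation}\label{MbyI}
\bM_{n-1,\lambda}(z,r)\le c\sup_{z'\in\overline{Q^\lambda_r(z)}}\bI_\lambda(z',4r).
\end{equation}
Apply Theorem \ref{thm:main} with $\theta=n-1$ and radius $r/2$ at a.e. $z\in Q^\lambda_r(z_0)$.
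\end{proof}

\section{Gradient continuity results}\label{sec5}
\subsection{Choice of the geometry}\label{sec5.1}
Assume the hypotheses of Theorem \ref{thm:cty}. If $p>\frac{2n}{n+2}$, then $p>\frac{n(2-p)}2$. So in all cases, either $Du\in L^q_{\rm loc}$ for some $q\ge p$ with $q>\frac{n(2-p)}2$, or $u\in L^\infty_{\rm loc}$. Let $\theta=\min\{n-1,n+1-\frac nq\}$ in the first case and $\theta=n-1$ in the second.

Fix a cylinder $\tilde Q\Subset\Omega_T$ and a small $\epsilon>0$. By \eqref{intrto0} and \eqref{MbyI}, there is $r>0$ such that the cylinders $Q_{2r}(z)$, $z\in\tilde Q$, lie in a compact subset of $\Omega_T$, and
$$
\lambda^{-1}\bI_\lambda(z,2r_\lambda)+\lambda^{-1}\bM_{\theta,\lambda}(z,r_\lambda)+\int_0^{2r}\omega(\rho)\,\frac{d\rho}\rho\le\epsilon\quad\text{for all }z\in\tilde Q,\ \lambda\ge1.
$$
In the first case, the $L^q$ average of $|Du|+s$ over $Q^\lambda_{r_\lambda}(z)$ is at most $C\lambda^{n(2-p)/(2q)}$, by \eqref{tostandard}. In the second case, $s+N(Q^\lambda_{r_\lambda}(z))\le C\lambda^{(2-p)/2}$. Here $C$ is independent of $z$ and $\lambda$. Fix $\lambda$ so large that the relevant bound is at most $\epsilon\lambda$.

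We now replace $u$ by $\lambda^{-1}u(x,\lambda^{2-p}t)$ and keep the same notation. For small $\epsilon$, Proposition \ref{prop:iter} applies, preceded by Lemma \ref{lem:top} in the first case. It gives $\bar\rho>0$ such that \eqref{H} holds for all $z\in\tilde Q$ and $\rho\le\bar\rho$. Moreover, $\bJ(z,\rho)\to0$ uniformly in $\tilde Q$ as $\rho\to0$.

\subsection{Proof of the gradient continuity results}
\begin{proof}[Proof of Theorem \ref{thm:cty}]
By \eqref{s1} and \eqref{sum}, $E(z,\rho)\to0$ uniformly in $\tilde Q$. Given $\kappa\in(0,1)$, choose $\rho_0\le\bar\rho$ such that
$$
C_\kappa\big(E(z,\rho)+\bJ(z,2\rho)\big)\le\kappa\quad\text{for all }z\in\tilde Q,\ \rho\le\rho_0.
$$
Put $\bg_j=\bg(z,\delta_\kappa^j\rho_0)$ and let $k\ge1$. If $|\bg_j|\ge\kappa$ for all $0<j<k$, then $|\bg_k-\bg_0|\le\kappa$ by Lemma \ref{lem:chain}. Otherwise, let $i$ and $i'$ be the first and the last index $j\in(0,k)$ with $|\bg_j|<\kappa$. Lemma \ref{lem:chain} gives $|\bg_i-\bg_0|\le\kappa$ and $|\bg_k-\bg_{i'}|\le\kappa$. In both cases $|\bg_k-\bg_0|\le4\kappa$.

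By \eqref{leb}, $|Du-\bg(\cdot,\rho_0)|\le4\kappa$ a.e. in $\tilde Q$. Thus $Du$ is a limit in $L^\infty(\tilde Q)$ of continuous functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cty}]
We verify \eqref{intrto0}. In case (a) it follows from \eqref{tostandard}, since $(n+1)(2-p)\le2$. In case (b), restrict $\mu$ to a compact set and let $\mu^{**}$ be the running average of its decreasing rearrangement. Then $|\mu|(Q)\le|Q|\mu^{**}(|Q|)$, and the substitution $\tau=|Q_\rho^\lambda|$ gives, for $\lambda\ge1$,
$$
\bI_\lambda(z,r_\lambda)\le c\lambda^{\frac{(2-p)(n+1)}{n+2}}\int_0^{|Q_r|}\tau^{\frac1{n+2}}\mu^{**}(\tau)\,\frac{d\tau}\tau.
$$
The integral is finite because $\mu\in L^{n+2,1}$. In case (c), cover $Q_\rho^\lambda$ by at most $3\lambda^{2-p}$ standard cylinders of radius $\rho$. This gives $\bI_\lambda(z,r_\lambda)\le3\lambda^{2-p}\int_0^rh(\rho)\,d\rho/\rho$. In both cases the power of $\lambda$ is less than one.

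Under the last assumption, $\Psi(z,\rho)\le C\rho^\delta$ in the setting of Section \ref{sec5.1}. Taking $\tau=\rho^{\delta/(n+2)}$ in \eqref{s1}, we get $E(z,\rho)\le C\rho^\beta$ for small $\rho$, with $\beta=\alpha_1\delta/(n+2+\delta)$. Summing \eqref{gdiff} over dyadic scales gives $|Du(z)-\bg(z,\rho)|\le C\rho^\beta$. If $\rho=|z_1-z_2|_{\rm par}$ and $t_1\le t_2$, then $Q_\rho(z_1)\subset Q_{2\rho}(z_2)$, and \eqref{gdiff} gives $|\bg(z_1,\rho)-\bg(z_2,2\rho)|\le C\rho^\beta$. Hence $|Du(z_1)-Du(z_2)|\le C\rho^\beta$.
\end{proof}

\section{Counterexamples}\label{sec6}
The solutions below are defined for all $x\in\R^n$. A translation in time and a restriction to a large cylinder put them in the setting of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
By monotonicity, we may assume that $\theta=\theta_*\ge0$. We find $r>0$ and a set of positive measure on which \eqref{hyp} holds with $\lambda=1$ but $|Du|>1$. A rescaling with $\lambda=1$ then makes $r\le R_0$. Constants $C$ depend only on $n$ and $p$.

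\emph{Step 1: The solution.} On the torus $\mathbb T^n=\R^n/\mathbb Z^n$, take a compact set $\Sigma$ and a probability measure $\mathfrak m$ on $\Sigma$ such that, with $d=\operatorname{dist}(\cdot,\Sigma)$,
$$
\mathfrak m(B_\sigma(y))\le C\sigma^{\theta_*},\qquad|\{d<\sigma\}|\le C\sigma^{n-\theta_*}=C\sigma^{p/(2-p)}\qquad(\sigma\le1).
$$
For $\theta_*=0$ take a point. Otherwise take a product of $n$ symmetric Cantor sets of dimension $\theta_*/n$, with its natural measure. Let $m\in(0,1)$, let $J$ be a large integer, and let $0\le\chi\in C_0^\infty(-3,-2)$ have integral one. Put
$$
\mu(x,t)=m\,\chi(t)\,(\mathfrak m*\zeta_h)(x),\qquad h=2^{-2J-1}.
$$
Let $u$ be the periodic solution to \eqref{model} that vanishes for $t\le-3$. By the comparison principle and translation invariance, $u\ge0$ and $Du$ is bounded. Testing with $1$ and with $T_k(u)$ gives
\begin{equation}\label{mass}
\int_{\mathbb T^n}u(x,t)\,dx\le m,\qquad\int_{-3}^0\int_{\mathbb T^n\cap\{u<k\}}|Du|^p\,dxdt\le k.
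\end{equation}

\emph{Step 2: The hypothesis holds.} Regard $u$ and $\mu$ as periodic functions on $\R^n$, and let $t_0\in(-1,0)$. Then $|\mu|(Q_\rho(z_0))=0$ for $\rho\le1$, and $|\mu|(B_\sigma(y)\times\R)\le Cm\max\{\sigma^{\theta_*},\sigma^n\}$ for all $\sigma$. Hence
$$
\bI_1(z_0,2r)+\bM_{\theta_*,1}(z_0,r)\le Cm\quad\text{for all }r\text{ and }J.
$$
Also $\fint_{Q_r(z_0)}|Du|^q\le3r^{-2}\|Du\|_\infty^q$. Fix $m$ small. Then for every $J$ there is $r$ such that \eqref{hyp} holds with $\lambda=1$ at all these points $z_0$.

\emph{Step 3: The mass stays concentrated.} The sets $A_j=\{2^{-j-1}<d<2^{-j}\}\times(-3,0)$ are disjoint. By \eqref{mass}, there is $j\in(J,2J]$ with $\int_{A_j}u\le3/J$. For $\Lambda>0$, use \eqref{mass} with $k=J^{-1/2}\Lambda^{p/2}$ to get
$$
|A_j\cap\{|Du|>\Lambda\}|\le\frac3{Jk}+\frac k{\Lambda^p}=4J^{-1/2}\Lambda^{-p/2}.
$$
Since $p-1<p/2$, the choice $\Lambda=2^{2j/(2-p)}J^{-1/p}$ gives
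$$
\int_{A_j}|Du|^{p-1}\,dxdt\le|A_j|\Lambda^{p-1}+CJ^{-1/2}\Lambda^{p/2-1}\le C2^{-j}J^{-(p-1)/p}.
$$
Test the equation with $\psi=\min\{1,(2-2^{j+1}d)_+\}$, which equals one on the support of $\mu$. For $t\in(-1,0)$ and large $J$,
$$
\int_{\mathbb T^n}u(x,t)\psi(x)\,dx\ge m-CJ^{-(p-1)/p}\ge m/2.
$$
Thus $\max u(\cdot,t)\ge C^{-1}m\,2^{Jp/(2-p)}$, whereas $\min u(\cdot,t)\le m$. For large $J$ this forces $\|Du(\cdot,t)\|_\infty>1$ for every $t\in(-1,0)$. So $|Du|>1$ on a subset of $\mathbb T^n\times(-1,0)$ of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Fix $k>n/\min\{p,q\}$ and let $\Phi(x)=|x|^{-k}(2-M^2x_2^2/|x|^2)$. On $G=\{x\ne0:M|x_2|\le|x|\}$ we have $|x|^{-k}\le\Phi\le2|x|^{-k}$, $D\Phi\ne0$, and
$$
D^2\Phi=|x|^{-k-2}\big(-2M^2e_2\otimes e_2+O(M)\big)\quad\text{as }M\to\infty.
$$
Also $\Delta_p\Phi=|D\Phi|^{p-2}\operatorname{tr}(AD^2\Phi)$ with $(p-1)I\le A\le I$. So we can fix $M$ such that $\Delta_p\Phi\le0$ in $G$.

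For an integer $l\ge2M$, the wedge $W=\{|\arg(x_1+ix_2)|<\frac\pi{2l}\}$ lies in $G$. Extend a nonzero function in $C_0^\infty(W)$ to $\R^n$ by repeated odd reflection in the walls. Let $U$ solve $U_t=\Delta_pU$ for $t>0$ with these initial values, as a gradient flow in $L^2(\R^n)$. By comparison and translation invariance, $U$ and $DU$ are bounded. By uniqueness, $U$ is odd under the reflections, so it vanishes on $\partial W$. Comparison with multiples of $\pm\Phi$ in $W$ gives $|U|\le C|x|^{-k}$ in $\R^n\times(0,\infty)$.

For large $R$, the Caccioppoli inequality with a time-independent cutoff now gives
$$
\int_0^1\fint_{B_{2R}\setminus B_R}|DU|^p\,dxdt\le CR^{-(k+1)p}.
$$
As $DU$ is bounded and $k\min\{p,q\}>n$, it follows that $DU\in L^q(\R^n\times(0,1))$. The functions $U_R(x,t)=R^{p/(2-p)}U(Rx,t)$ are also solutions, and
$$
\int_0^1\!\int_{\R^n}|DU_R|^q\,dxdt=R^{\frac{2q}{2-p}-n}\int_0^1\!\int_{\R^n}|DU|^q\,dxdt\to0\quad\text{as }R\to\infty.
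$$
Fix $r\le R_0$ so small that $DU$ does not vanish identically in the strip $\{4r^2<t<1\}$. For large $R$, the function $U_R$ satisfies \eqref{hyp} with $\lambda=1$ at every point of the strip. But $|DU_R|>1$ on a subset of the strip of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp2}]
Write $\mathcal N(u)=u_t-\Delta_pu$ and
$$
\mathcal If(z)=\int_{\{t'<t\}}\frac{|f(z')|}{|z-z'|_{\rm par}^{n+1}}\,dz'.
$$
Up to the factor $n+1$, this is $\bI_1(z,\infty)$ for the datum $f$. If $f$ is bounded with compact support, then $\mathcal If$ is continuous and vanishes at infinity. By assumption, $\gamma:=\min\{2,\frac{(n+1)(2-p)}2\}>1$.

\emph{Step 1: A building block.} Let $\mathcal L=\Delta+(p-2)\partial_{x_1}^2$, so that $\Lambda^{p-2}\mathcal L$ is the linearization of $\Delta_p$ at $\Lambda x_1$. Let $\Gamma$ be the $x_1$-derivative of the fundamental solution of $\partial_t-\mathcal L$ with pole $(0,-3)$, normalized by $D\Gamma(0,0)=e_1$. Take $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For $\Lambda\ge1$ set
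$$
H_\Lambda(x,t)=\chi(|x|/\Lambda)\,\chi(\Lambda^{p-2}t)\,\Gamma(x,\Lambda^{p-2}t).
$$
Then $H_\Lambda$ is supported in $\{|z|_{\rm par}\le2\Lambda\}$, $DH_\Lambda(0)=e_1$, and $|DH_\Lambda|+|D^2H_\Lambda|\le C$. Fix $b_0\in(0,1)$ with $b_0|DH_\Lambda|\le\frac14$ for all $\Lambda$. For $0<b\le b_0$, Taylor's formula and the Gaussian decay of $\Gamma$ give
$$
f_{\Lambda,b}:=\mathcal N(\Lambda x_1+bH_\Lambda)=b\Lambda^{p-2}\chi(|x|/\Lambda)\chi'(\Lambda^{p-2}t)\Gamma(x,\Lambda^{p-2}t)+O(b\Lambda^{-3}+b^2).
$$
All terms are supported in $\{|z|_{\rm par}\le2\Lambda\}$. The first term has $L^1$ norm at most $Cb$ and vanishes for $|t|\le\Lambda^{2-p}$. Hence
\begin{equation}\label{block}
\sup\mathcal If_{\Lambda,b}\le C_1b\Lambda,\qquad\mathcal If_{\Lambda,b}(0)\le C_1(b\Lambda^{-\gamma}+b^2\Lambda).
\end{equation}

\emph{Step 2: Superposition.} For $j\ge1$ let $b_j=b_0/j$ and $\Lambda_j=1+\sum_{1\le i<j}b_i$. Then $\Lambda_j$ grows like $\log j$. Since $\gamma>1$, the numbers $\epsilon_j:=C_1(b_j\Lambda_j^{-\gamma}+b_j^2\Lambda_j)$ are summable. Also $b_j\Lambda_j\to0$. Set $u_0=x_1$ and
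$$
u_j=u_{j-1}+b_j\rho_jH_{\Lambda_j}(x/\rho_j,t/\rho_j^2),\qquad f_j=\mathcal N(u_j)-\mathcal N(u_{j-1}),
$$
with $\rho_j>0$ to be chosen inductively. Each $u_j$ is smooth, and $Du_{j-1}(0)=\Lambda_je_1$. As $\rho_j\to0$, the functions $\rho_jf_j(\rho_jx,\rho_j^2t)$ converge uniformly to $f_{\Lambda_j,b_j}$, with supports in a fixed compact set. So $(\mathcal If_j)(\rho_jx,\rho_j^2t)\to\mathcal If_{\Lambda_j,b_j}(x,t)$ uniformly. By \eqref{block}, for small $\rho_j$ the compact set $S_j=\{\mathcal If_j\ge2\epsilon_j\}$ omits the origin and lies in any prescribed neighborhood of it. We can therefore choose $\rho_j$ so that:
\begin{itemize}
\item $S_j$ is disjoint from $\{0\}\cup S_1\cup\dots\cup S_{j-1}$, and $\sup\mathcal If_j\le2C_1b_j\Lambda_j$;
\item $\|u_j-u_{j-1}\|_{L^\infty}+\|Du_j-Du_{j-1}\|_{L^j}+\|f_j\|_{L^1}\le2^{-j}$;
\item $|Du_{j-1}-\Lambda_je_1|\le\frac14$ for $|z|_{\rm par}\le4\Lambda_j\rho_j$, and $2\Lambda_j\rho_j\le\Lambda_{j-1}\rho_{j-1}$ if $j\ge2$.
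\end{itemize}
By the second property, $u=\lim u_j$ is continuous, $Du\in L^q_{\rm loc}$ for all $q<\infty$, and $u$ solves \eqref{model} with $\mu=\sum f_j\in L^1$. By the third, $|Du|\ge\Lambda_j-\frac14$ on $\{2\Lambda_j\rho_j<|z|_{\rm par}<4\Lambda_j\rho_j\}$, so $Du$ is unbounded near the origin. By the first, for every $z$ and $J$,
$$
\bI_1(z,r)\le Cr\sum_{j\le J}\|f_j\|_\infty+2\sum_{j>J}\epsilon_j+2C_1\sup_{j>J}b_j\Lambda_j.
$$
Letting $r\to0$ and then $J\to\infty$ proves \eqref{rieszto0}.
\end{proof}

\end{document}
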